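\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypo}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MC}{MC}

\begin{document}

\title{Massey products determine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F20 (Primary) 55S30, 14H30, 20E18 (Secondary)}
\keywords{Massey products, \'etale cohomology, anabelian geometry, completed group algebras}

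\begin{abstract}
We show that a smooth projective curve of genus at least $2$ over a number field is determined by the full system of its Massey products with coefficients in $\Z/\ell$, provided that the $\ell$-torsion of its Jacobian is rational. This system also determines all dominant morphisms to the curve. For an abelian variety with rational $\ell$-torsion, it determines exactly the prime-to-$\ell$ isogeny class.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\ell$ be a prime, and let $X$ be a variety over a field $F$ of characteristic different from $\ell$. Varieties will always be smooth and geometrically connected. We ask how much of $X$ can be recovered from the Massey products on $\HH^1(X,\Z/\ell)$.

Most earlier work concerns the vanishing of these products. For $X=\Spec F$, every non-empty triple product contains zero, by results of Matzri, Efrat and Matzri, and Min\'a\v{c} and T\^an (see \cite{MT}). Harpaz and Wittenberg \cite{HW} proved the same in every length at least $3$ over number fields, while Min\'a\v{c}, T\^an and Tho \cite{MTT} recently found fields with non-vanishing fourfold products. Ekedahl \cite{Ek} found non-vanishing triple products on complex surfaces. For curves, Bleher, Chinburg and Gillibert \cite{BCG} classified the non-vanishing triple products on an elliptic curve with rational $\ell$-torsion, for odd $\ell$. These occur only for $\ell=3$, and they reflect the Galois action on the $9$-torsion. In \cite{BCG2} the same authors constructed non-vanishing triple products in every genus $g>1$ for every $\ell>3$.

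We prove that when products of all lengths are taken together, they determine the curve. The object that records all of them, with their defining systems, is the associative differential graded algebra $C^\bullet(X)$ of continuous $\Z/\ell$-valued cochains on $\pi_1(X)$, up to quasi-isomorphism. For the curves and abelian varieties below, its cohomology is the \'etale cohomology of $X$. A \emph{map of cochain algebras} $C^\bullet(Y)\to C^\bullet(X)$ will mean a morphism in the homotopy category of unital associative differential graded $\F_\ell$-algebras that commutes with the morphisms from $C^\bullet(\Spec F)$. An invertible map is called an \emph{equivalence}.

\begin{theorem}
\label{thm:isom}
Let $F$ be a finitely generated extension of $\Q$. Let $X$ and $Y$ be smooth projective curves of genus at least $2$ over $F$ whose Jacobians have all their $\ell$-torsion defined over $F$. Then $C^\bullet(X)$ and $C^\bullet(Y)$ are equivalent if and only if $X$ and $Y$ are isomorphic over $F$.
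\end{theorem}

For example, take $\ell=2$ and distinct rational numbers $a_1,\ldots,a_{2g+2}$ with $g\ge2$. The cochain algebra of the curve with model $y^2=\prod_i(x-a_i)$ determines the set $\{a_i\}$ up to the action of $\mathrm{PGL}_2(\Q)$.

Only products of classes of degree one are needed. These are encoded in the completed group algebra $M(X)=\F_\ell[[\pi_1(X)^{(\ell)}]]$ of the maximal pro-$\ell$ quotient of $\pi_1(X)$, viewed as a topological algebra with no coproduct (see \S\ref{s:prelim}). Let $I_X$ be the kernel of $M(X)\to M(F):=M(\Spec F)$. We call a continuous algebra homomorphism $\psi:M(X)\to M(Y)$ over $M(F)$ \emph{dominant} if the closed left ideal generated by $\psi(I_X)$ contains a power of $I_Y$. Theorem \ref{thm:isom} is a consequence of our main result:

\begin{theorem}
\label{thm:hom}
Let $F$ be a finitely generated extension of $\Q(\mu_\ell)$. Let $Y$ be a hyperbolic curve over $F$, projective or affine, such that $\Gal(\bar F/F)$ acts trivially on $\HH^1(Y\otimes_F\bar F,\Z/\ell)$. For every variety $X$ over $F$, the natural map
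$$\{\mbox{dominant $F$-morphisms } X\to Y\}\longrightarrow
\frac{\{\mbox{dominant homomorphisms } M(X)\to M(Y) \mbox{ over } M(F)\}}{\mbox{conjugation by } 1+I_Y}$$
is a bijection. In particular, a map of cochain algebras $C^\bullet(Y)\to C^\bullet(X)$ that is injective on $\HH^1$ agrees on $\HH^1$ with pullback by a dominant morphism $X\to Y$.
\end{theorem}

For the elliptic curves of \cite{BCG}, and more generally for abelian varieties, the answer is as follows.

\begin{theorem}
\label{thm:abelian}
Let $F$ be an infinite finitely generated field that contains a primitive $\ell$-th root of unity. Let $X$ and $Y$ be abelian varieties over $F$ whose $\ell$-torsion is defined over $F$. Then $C^\bullet(X)$ and $C^\bullet(Y)$ are equivalent if and only if there is an $F$-isogeny $X\to Y$ of degree prime to $\ell$.
\end{theorem}

Once the pro-$\ell$ fundamental groups are known, one can apply the theorems of Mochizuki \cite{Mo}, Faltings \cite{Fa} and Zarhin \cite{Za}. The difficulty is to get from the algebras to the groups. This is possible if the cochains are given more structure: P\'al and Quick \cite{PQ} show that the $E_2$-structure yields the coproduct, and hence the group (compare \cite{Ma}). Massey products involve only the associative structure. In general a modular group algebra does not determine the group \cite{GMR}, and already $\F_\ell[[\Z_\ell]]=\F_\ell[[t]]$ has many endomorphisms that do not come from $\Z_\ell$.

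The new ingredient is Theorem \ref{thm:rigid}, which says that compatibility with the Galois action forces an algebra homomorphism to be conjugate to a group homomorphism on the geometric fundamental group. It is a non-commutative analogue of Chai's rigidity theorem for formal tori \cite{Ch}, although the proof is different. The minimal subgroups used in the proof are modeled on Green's vertices \cite{Gr}.

The paper is organized as follows. In \S\ref{s:prelim} we relate Massey products to $M(X)$ and collect the arithmetic facts we need. In \S\ref{s:measures} we prove three lemmas on invariant measures and conjugacy. In \S\ref{s:carriers} we attach a minimal subgroup to a homomorphism of group algebras, and in \S\ref{s:rigid} we use it to prove the rigidity theorem. Theorems \ref{thm:isom} and \ref{thm:hom} are proved in \S\ref{s:curves}, along with a variant that has no assumption on $\ell$-torsion. In \S\ref{s:abelian} we prove Theorem \ref{thm:abelian} and show that products of bounded length do not suffice.

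\section{Preliminaries}
\label{s:prelim}

Homomorphisms of topological groups and algebras are assumed to be continuous, and finite generation of profinite groups is meant topologically. Let $\bar F$ be a separable closure of $F$ and put $G_F=\Gal(\bar F/F)$. For a variety $X$ over $F$, let $\bar X=X\otimes_F\bar F$, choose a base point on $\bar X$, and put
$$G=G_F^{(\ell)},\qquad \Pi_X=\pi_1(X)^{(\ell)},\qquad \Delta_X=\pi_1(\bar X)^{(\ell)}.$$
The geometrically pro-$\ell$ fundamental group $\widetilde\Pi_X$ is the quotient of $\pi_1(X)$ by the kernel of $\pi_1(\bar X)\to\Delta_X$. It is an extension of $G_F$ by $\Delta_X$.

Let $B$ be a finite local $\F_\ell$-algebra, not necessarily commutative, with radical $J$ and residue field $\F_\ell$. For a differential graded algebra $C^\bullet$, let $\MC(C^\bullet,B)$ be the set of $\kappa\in C^1\otimes J$ with $\delta\kappa+\kappa^2=0$, modulo the gauge action of $1+C^0\otimes J$. When $C^\bullet=C^\bullet(X)$, the equation says that $1+\kappa$ is a homomorphism $\pi_1(X)\to 1+J$. Hence
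\begin{equation}
\label{eq:MC}
\MC(C^\bullet(X),B)=\Hom(M(X),B)/\mbox{conjugation}.
\end{equation}

\begin{remark}
\label{rem:Dwyer}
Let $B_t$ be the algebra spanned by the identity and the strictly upper triangular matrices of size $t+1$, and let $\bar B_t$ be its quotient by the upper right corner. By Dwyer's theorem \cite{Dw}, the defining systems for $\langle\chi_1,\ldots,\chi_t\rangle$ are, up to sign conventions, the homomorphisms $M(X)\to\bar B_t$ having $\chi_1,\ldots,\chi_t$ just above the diagonal. The value of a defining system is the obstruction to lifting it to $B_t$. Block triangular matrices give matric Massey products in the same way. Thus $M(X)$ is the universal object for defining systems. Conversely, Massey products give presentations of such algebras (see \cite{WE}).
\end{remark}

\begin{proposition}
\label{prop:dga}
A map of cochain algebras $C^\bullet(Y)\to C^\bullet(X)$ induces a homomorphism $\psi:M(X)\to M(Y)$ over $M(F)$ with the same effect on $\HH^1$. If the map is injective on $\HH^1$ then $\psi$ is surjective. If it is an equivalence then $\psi$ is an isomorphism.
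\end{proposition}

\begin{proof}
We use the associative form of the Goldman--Millson theorem, which holds in every characteristic \cite{ELO,MR}: a quasi-isomorphism of differential graded algebras induces a bijection on $\MC(-,B)$. So the given map induces maps $\MC(C^\bullet(Y),B)\to\MC(C^\bullet(X),B)$ that are natural in $B$. For each finite non-zero quotient $B$ of $M(Y)$, the class of the quotient map is sent by (\ref{eq:MC}) to a conjugacy class of homomorphisms $M(X)\to B$. These classes form an inverse system of non-empty finite sets. An element of the limit is a homomorphism $\psi:M(X)\to M(Y)$.

By compactness, $\psi$ is unique up to conjugation, and the construction respects composition up to conjugation. In particular, an equivalence gives an isomorphism. The composite $M(X)\to M(Y)\to M(F)$ is conjugate to the natural map. Since units of $M(F)$ lift to $M(Y)$, we can make the two equal. Finally, $B=\F_\ell[t]/(t^2)$ identifies $\HH^1(X,\Z/\ell)$ with the dual of the cotangent space of $M(X)$, and a homomorphism of local profinite algebras with residue field $\F_\ell$ is surjective if it is so on cotangent spaces.
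\end{proof}

The facts in the next two lemmas are standard.

\begin{lemma}
\label{lem:exact}
Suppose $\Delta_X$ is finitely generated and $G_F$ acts trivially on $\HH^1(\bar X,\Z/\ell)$. If $\Delta_X$ has trivial center, or if $X(F)\ne\emptyset$, then
$$1\to\Delta_X\to\Pi_X\to G\to1$$
is exact, and $\widetilde\Pi_X=\Pi_X\times_GG_F$.
\end{lemma}

\begin{proof}
Only the injectivity of $\Delta_X\to\Pi_X$ needs proof. The automorphisms of $\Delta_X$ that are trivial on its Frattini quotient form a pro-$\ell$ group, so conjugation $\widetilde\Pi_X\to\Aut(\Delta_X)$ factors through $\Pi_X$. This settles the first case. In the second case $\widetilde\Pi_X=\Delta_X\rtimes G_F$ has the pro-$\ell$ quotient $\Delta_X\rtimes G$.
\end{proof}

We write $\Delta=\Delta(1)\supseteq\Delta(2)\supseteq\cdots$ for the closed lower central series of a pro-$\ell$ group $\Delta$.

\begin{lemma}
\label{lem:orbits}
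Let $F$ be an infinite finitely generated field that contains a primitive $\ell$-th root of unity.
\begin{itemize}
\item[(a)] Let $Y$ be an abelian variety, or a hyperbolic curve in characteristic $0$. For all $c$, every non-zero element of $\Delta_Y(c)/\Delta_Y(c+1)$ has an infinite $G_F$-orbit.
\item[(b)] Every non-trivial element of $G$ has an infinite conjugacy class.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Delta_Y$ is the pro-$\ell$ completion of a free abelian group, a free group or a surface group. So $\Delta_Y(c)/\Delta_Y(c+1)$ is torsion free (see \cite{La} for surface groups). It is a quotient of $(\Delta_Y^{\mathrm{ab}})^{\otimes c}$. Every open subgroup of $G_F$ contains a Frobenius element at a closed point of good reduction. If the residue field has $q$ elements, the eigenvalues of this element on $\Delta_Y^{\mathrm{ab}}$ have absolute value $q^{1/2}$ or $q$ by Weil's theorem. No product of $c$ of them is $1$, which proves (a).

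Suppose $\gamma\ne1$ centralizes an open subgroup of $G$. Choose a finite Galois $\ell$-extension $L/F$ such that $\gamma$ is non-trivial on $L$ and centralizes the subgroup of $G$ fixing $L$. By Kummer theory, $\gamma$ acts trivially on $L^\times/L^{\times\ell}$, so by weak approximation it fixes every discrete valuation of $L$. On the other hand, $F$ is finite and separable over $\Q$ or over a field $F_0(t)$. Some prime of $\Z$ or $F_0[t]$ splits completely in $L$, by Euclid's argument applied to the minimal polynomial of a primitive element of the Galois closure. The valuations above this prime are moved by $\gamma$. This contradiction proves (b).
\end{proof}

\section{Invariant measures and conjugacy}
\label{s:measures}

Let $k$ be an algebraic closure of $\F_\ell$, with the discrete topology. For a profinite set $D=\varprojlim D_i$, put $k[[D]]=\varprojlim k[D_i]$. We view its elements as finitely additive $k$-valued measures on the clopen subsets of $D$. A measure can be restricted to a clopen set or multiplied by a locally constant function. Its total mass is denoted by $\varepsilon$. For $D'\subseteq D$ closed, $k[[D']]$ is the closed subspace of measures supported on $D'$. If $P$ is a pro-$\ell$ group, then $k[[P]]$ is a local ring whose units are the measures of non-zero mass. A homomorphism from a pro-$\ell$ group to $k[[P]]^\times$ has values of mass one.

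The space $k[[D]]$ is \emph{linearly compact}: a filtered decreasing family of non-empty closed affine subspaces has non-empty intersection. We use this often to pass to limits in systems of linear equations.

\begin{lemma}
\label{lem:measure}
Let a pro-$\ell$ group $W$ act continuously on a profinite set $D$, and let $\mu\in k[[D]]$ be invariant.
\begin{itemize}
\item[(a)] If $\varepsilon(\mu)\ne0$ then $W$ has a fixed point in $D$.
\item[(b)] The measure $\mu$ is supported on the closure of the union of the finite orbits.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D$ as a limit of finite $W$-sets $D_i$. An orbit in $D_i$ with more than one point has mass zero, because its size is divisible by $\ell$. So in (a) each $D_i$ has a fixed point, and hence so does $D$. For (b), apply (a) to a clopen set that meets no finite orbit and to its stabilizer, which is open in $W$.
\end{proof}

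\begin{lemma}
\label{lem:component}
Let $N$ be a closed subgroup of a pro-$\ell$ group $P$. Let $s_i\in k[[a_iN]]$ and $t_i\in k[[b_iN]]$ be families of elements of mass one, where $a_i,b_i\in P$ normalize $N$. Suppose the equations
\begin{equation}
\label{eq:inter}
s_iw=wt_i\quad\mbox{for all $i$}
\end{equation}
have a solution $w\in k[[P]]^\times$. Then they have a solution of mass one supported on a single double coset $NpN$. If $w$ is supported on a closed set $D$ with $NDN=D$ and $a_iDb_i^{-1}=D$ for all $i$, we can take $p\in D$.
\end{lemma}

\begin{proof}
Let $W$ be the closed subgroup of $P\times P$ generated by $N\times N$ and the $(a_i,b_i)$. It acts on $P$ by $(a,b)p=apb^{-1}$. By linear compactness and Zorn's lemma, there is a minimal closed $W$-stable set $D_0\subseteq D$ that supports a solution $w_0$ of mass one.

Suppose $D_0=D_1\sqcup D_2$ with $D_1$ and $D_2$ closed, non-empty and $W$-stable. Write $w_0=w_1+w_2$ accordingly. Both $s_iw_j$ and $w_jt_i$ are supported on $a_iD_j=D_jb_i$, so $w_1$ and $w_2$ solve (\ref{eq:inter}). One of them has non-zero mass, contrary to minimality. Hence $D_0$ is a single $W$-orbit.

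If $E\subseteq P$ is clopen and $NEN=E$, then evaluating (\ref{eq:inter}) on $a_iE$ gives $w_0(E)=w_0(a_iEb_i^{-1})$. So the image of $w_0$ on $N\backslash D_0/N$ is $W$-invariant. By Lemma \ref{lem:measure}(a) this transitive $W$-set has a fixed point, so it is a single point.
\end{proof}

The third lemma says that a family of conjugacy classes with enough symmetry is constant.

\begin{lemma}
\label{lem:constant}
Let $R$ be a finite-dimensional local $k$-algebra with radical $J$, and let $B$ be a $k$-algebra with an augmentation $\varepsilon$. Let $r_1,\ldots,r_d\in1+J\otimes B$, and put $s_i=(1\otimes\varepsilon)(r_i)\in R$. Let $\mathcal A$ be a set of automorphisms of $B$ whose common fixed ring is $k$. Suppose that for each $\alpha\in\mathcal A$ there is $t\in1+J\otimes B$ with
$$(1\otimes\alpha)(r_i)=t\,r_i\,t^{-1}\quad\mbox{for all $i$.}$$
Then there is $u\in1+J\otimes\ker\varepsilon$ with $r_iu=us_i$ for all $i$.
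\end{lemma}

\begin{proof}
Conjugating the $r_i$ by an element of $1+J\otimes\ker\varepsilon$ preserves the hypothesis and does not change the $s_i$. Write $r_i=s_i+e_i$, and suppose that all $e_i$ lie in $J^m\otimes\ker\varepsilon$. This holds for $m=1$. Since $J$ is nilpotent, it is enough to increase $m$ by such a conjugation.

Put $V=(J^m/J^{m+1})^d$. Let $C$ be the space of $c\in J$ such that $cs_i-s_ic\in J^m$ for all $i$, and let $V_0\subseteq V$ be the image of $C$ under $c\mapsto(cs_i-s_ic)_i$. For $\alpha$ and $t=1+c$ as in the hypothesis, we have
$$(1\otimes\alpha)(e_i)-e_i\equiv cs_i-s_ic\mod J^{m+1}\otimes B.$$
Thus $c\in C\otimes B$, and the image of $(e_i)_i$ in $(V/V_0)\otimes B$ is fixed by $1\otimes\alpha$. This image therefore lies in $(V/V_0)\otimes k$. It also lies in $(V/V_0)\otimes\ker\varepsilon$, so it is zero. Hence there is $c'\in C\otimes\ker\varepsilon$ with $e_i\equiv c's_i-s_ic'$ for all $i$. Then $r_i(1+c')\equiv(1+c')s_i$ modulo $J^{m+1}\otimes B$, as required.
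\end{proof}

\begin{remark}
\label{rem:derivative}
In the situation of Lemma \ref{lem:constant}, suppose the $r_i$ lie in $R\otimes B_0$ for a subalgebra $B_0\subseteq B$. Let $\lambda:B\to k$ be a linear map with $\lambda(bb')=\lambda(b)\varepsilon(b')+\varepsilon(b)\lambda(b')$ for $b\in B_0$ and $b'\in B$. Applying $1\otimes\lambda$ to $r_iu=us_i$, we find that $a=(1\otimes\lambda)(u)$ satisfies
$$(1\otimes\lambda)(r_i)=as_i-s_ia\quad\mbox{for all $i$.}$$
\end{remark}

\section{Minimal carriers}
\label{s:carriers}

Let $\Gamma$ and $\Pi$ be pro-$\ell$ groups, and let $\psi:\Gamma\to k[[\Pi]]^\times$ be a homomorphism. We identify $\Pi$ with $1\times\Pi$ and put
$$\sigma(x)=x\otimes\psi(x)\in k[[\Gamma\times\Pi]]\quad\mbox{for $x\in\Gamma$.}$$
A closed subgroup $H\subseteq\Gamma\times\Pi$ is a \emph{carrier} of $\psi$ if $\sigma(\Gamma)\subseteq k[[H]]$. In this case $H$ surjects onto $\Gamma$ with kernel $N=H\cap\Pi$, and $\sigma(x)$ is supported on the fiber $H_x$ over $x$. If $N=1$, then $\psi$ takes its values in the group $\Pi$.

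For a homomorphism $\chi$ from $H$ to the additive group of $k$, let $\partial_\chi$ denote multiplication of measures by the function $\chi$. This is a derivation of $k[[H]]$.

\begin{definition}
\label{def:minimal}
A carrier $H$ is \emph{minimal} if there is no non-zero homomorphism $\chi:H\to k$ for which the equations
\begin{equation}
\label{eq:inner}
\partial_\chi\sigma(x)=a\,\sigma(x)-\sigma(x)\,a\quad\mbox{for all $x\in\Gamma$}
\end{equation}
have a solution $a\in k[[P]]$ for some pro-$\ell$ group $P$ containing $H$.
\end{definition}

\begin{proposition}
\label{prop:minimal}
There is $v\in k[[\Pi]]^\times$ such that $v^{-1}\psi v$ has a minimal carrier.
\end{proposition}

\begin{proof}
Let $k[[N]]_1$ denote the group of measures of mass one on $N$. Consider the pairs $(H,\,v\,k[[N]]_1)$, where $v\in k[[\Pi]]_1$, the group $H$ is a carrier of $v^{-1}\psi v$, and $N=H\cap\Pi$. Order them by inclusion in both components. The second components are closed affine subspaces, so along a chain they have a common element $v$. The intersection of the groups in the chain is then a carrier of $v^{-1}\psi v$. By Zorn's lemma there is a minimal pair, and after conjugating $\psi$ we may assume it is $(H,k[[N]]_1)$. Suppose that (\ref{eq:inner}) holds for some $\chi\ne0$. We will construct a smaller pair.

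First we move $a$ into $k[[N]]$. The restriction of $a$ to an open subgroup of $P$ containing $H$ is again a solution, so by linear compactness there is a solution in $k[[H]]$. Since $\sigma(x)$ is supported on one coset of $N$, the restriction of this solution to an open normal subgroup of $H$ containing $N$ is again a solution. So we may take $a\in k[[N]]$.

Write $L_b$ for left multiplication by $b$ on $k[[H]]$, and put $\nabla=\partial_\chi-L_a$. Equation (\ref{eq:inner}) says that $\nabla$ commutes with every $L_{\sigma(x)}$. Moreover
\begin{equation}
\label{eq:Leibniz}
\nabla(rr')=\nabla(r)\,r'+r\,\partial_\chi(r')\quad\mbox{for $r,r'\in k[[H]]$.}
\end{equation}
Iterating (\ref{eq:Leibniz}) $\ell$ times with $r=1$ gives
\begin{equation}
\label{eq:power}
\nabla^\ell=\partial_{\chi^\ell}+L_{\nabla^\ell(1)},
\end{equation}
where $\chi^\ell(h)=\chi(h)^\ell$. So the $k$-vector space of those $\chi$ for which (\ref{eq:inner}) is solvable is stable under $\chi\mapsto\chi^\ell$. The values of $\chi$ lie in a finite field. Replacing $\chi$ by the trace of a suitable scalar multiple, we may assume that $\chi$ is non-zero with values in $\F_\ell$. Its restriction to $N$ is non-zero. For otherwise $\chi$ would be constant on each $H_x$, and taking masses in (\ref{eq:inner}) would give $\chi=0$.

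Now (\ref{eq:power}) shows that $\nabla^\ell-\nabla=L_z$ for some $z\in k[[N]]$, and $L_z$ commutes with $\nabla$ and with the $L_{\sigma(x)}$. Choose $b_0\in k$ with $b_0^\ell-b_0=\varepsilon(z)$, and put
$$b=b_0-\sum_{i\ge0}(z-\varepsilon(z))^{\ell^i},$$
so that $b^\ell-b=z$. The operator $\nabla'=\nabla-L_b$ satisfies (\ref{eq:Leibniz}), preserves $k[[N]]$, commutes with the $L_{\sigma(x)}$, and has $\nabla'^{\,\ell}=\nabla'$. It is therefore diagonalizable, with eigenvalues in $\F_\ell$. Some eigencomponent $e\in k[[N]]$ of $1$ has non-zero mass. Let $j$ be its eigenvalue, choose $h\in N$ with $\chi(h)=-j$, and put $v=\varepsilon(e)^{-1}eh$. Then $v\in k[[N]]_1$, and $\nabla'(v)=0$ by (\ref{eq:Leibniz}). Hence
$$v\,\partial_\chi\bigl(v^{-1}\sigma(x)v\bigr)=\nabla'(\sigma(x)v)=\sigma(x)\nabla'(v)=0.$$
This means that $v^{-1}\sigma(x)v$ is supported on $\ker\chi$. So $\ker\chi$ is a carrier of $v^{-1}\psi v$, which gives a smaller pair.
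\end{proof}

The next result turns symmetries of $\psi$ into symmetries of its minimal carrier.

\begin{proposition}
\label{prop:normalize}
Suppose $\Gamma$ is a closed normal subgroup of a pro-$\ell$ group $\Pi'$, and $H$ is a minimal carrier of $\psi$. Let $g\in\Pi'$ and $w\in k[[\Pi]]^\times$ satisfy
\begin{equation}
\label{eq:symmetry}
w\,\psi(x)\,w^{-1}=\psi(gxg^{-1})\quad\mbox{for all $x\in\Gamma$.}
\end{equation}
Suppose $w$ is supported on a closed set $D$ that is stable under left and right multiplication by the image of $H$ in $\Pi$. Then there are $p\in D$ and $y\in k[[N]]^\times$ such that $(g,p)$ normalizes $H$ in $\Pi'\times\Pi$ and $(\ref{eq:symmetry})$ holds with $yp$ in place of $w$.
\end{proposition}

\begin{proof}
The group $N$ is normal in the image of $H$ in $\Pi$, and each $\psi(x)$ is supported on a coset of $N$ in this image. By Lemma \ref{lem:component} we may assume that $w$ is supported on $NpN$ with $p\in D$. Put $n=(g,p)$ and $\omega=g\otimes w$. Then $\omega$ is a unit of $k[[\Pi'\times\Pi]]$ supported on $HnH$, and
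\begin{equation}
\label{eq:omega}
\sigma(gxg^{-1})\,\omega=\omega\,\sigma(x).
\end{equation}
Suppose $H\cap n^{-1}Hn\ne H$. Then some non-zero $\chi:H\to\F_\ell$ vanishes on $H\cap n^{-1}Hn$. The formula $\tilde\chi(h'nh)=\chi(h)$ defines a locally constant function on $HnH$. Multiplying the measures in (\ref{eq:omega}) by $\tilde\chi$ gives
$$\sigma(gxg^{-1})\,(\tilde\chi\omega)=(\tilde\chi\omega)\,\sigma(x)+\omega\,\partial_\chi\sigma(x).$$
So $a=-\omega^{-1}(\tilde\chi\omega)$ solves (\ref{eq:inner}), contrary to minimality. Hence $H\subseteq n^{-1}Hn$, and equality follows by comparing orders in finite quotients. In particular $p$ normalizes $N$, so $w=yp$ with $y\in k[[N]]^\times$.
\end{proof}

\section{Rigidity of homomorphisms of group algebras}
\label{s:rigid}

Throughout this section we make the following assumption.

\begin{hypo}
\label{hyp:main}
We are given exact sequences of pro-$\ell$ groups
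$$1\to\Gamma\to\Pi'\to G\to1\qquad\mbox{and}\qquad1\to\Delta\to\Pi\to G\to1,$$
with $\Gamma$ and $\Delta$ finitely generated, such that
\begin{itemize}
\item[(i)] for all $c$, every non-zero element of $\Delta(c)/\Delta(c+1)$ has an infinite $G$-orbit, and
\item[(ii)] every non-trivial element of $G$ has an infinite conjugacy class.
\end{itemize}
A bar denotes the image in $G$ or in $k[[G]]$, and $I$ is the kernel of $\F_\ell[[\Pi]]\to\F_\ell[[G]]$.
\end{hypo}

The torsion subgroup of $\Delta(c)/\Delta(c+1)$ is finite and $G$-stable, so it is trivial by (i). Thus the groups $\Delta/\Delta(c)$ are torsion free and nilpotent. It follows that roots in $\Delta$ are unique when they exist.

\begin{lemma}
\label{lem:transporter}
Let $f_1,f_2:\Gamma\to\Delta$ be homomorphisms, and let $u\in k[[\Pi]]$ satisfy $uf_1(x)=f_2(x)u$ for all $x$. Then $u$ is supported on the set of $p\in\Pi$ such that $pf_1(x)p^{-1}=f_2(x)$ for all $x$.
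\end{lemma}

\begin{proof}
The measure $u$ is invariant under the action $x\cdot p=f_2(x)pf_1(x)^{-1}$ of $\Gamma$ on $\Pi$. If $p$ has a finite orbit, there is $m\ge1$ with $f_2(x)^m=(pf_1(x)p^{-1})^m$ for all $x$. By uniqueness of roots, $p$ is then a fixed point. Now apply Lemma \ref{lem:measure}(b).
\end{proof}

\begin{remark}
\label{rem:finite}
Let $R$ and $J$ be as in Lemma \ref{lem:constant}, and let $B$ be the completed group algebra over $k$ of a pro-$\ell$ group. Then $1+J\otimes B$ is nilpotent of finite exponent. Since $\Gamma$ is finitely generated, every homomorphism $r:\Gamma\to1+J\otimes B$ has open kernel. Hence $r(\Gamma)$ is finite, and $r(gxg^{-1})=r(x)$ for all $x\in\Gamma$ and all $g$ in some open subgroup of $\Pi'$.
\end{remark}

\begin{theorem}
\label{thm:rigid}
Assume Hypothesis $\ref{hyp:main}$, and let $\psi:\Gamma\to1+I$ be a homomorphism. Suppose that for every $g\in\Pi'$ there is $w_g\in\F_\ell[[\Pi]]$ with $\bar w_g=\bar g$ and
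$$w_g\,\psi(x)\,w_g^{-1}=\psi(gxg^{-1})\quad\mbox{for all $x\in\Gamma$.}$$
Then there are $v\in1+I$ and a group homomorphism $f:\Gamma\to\Delta$ with $v^{-1}\psi(x)v=f(x)$ for all $x$. Moreover, $v^{-1}w_gv$ is supported on
$$T_g=\{p\in\Pi\,:\,pf(x)p^{-1}=f(gxg^{-1})\mbox{ for all $x\in\Gamma$}\}.$$
In particular, $T_g$ contains an element lying over $\bar g$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:minimal} there is $v\in k[[\Pi]]^\times$ such that $\psi'=v^{-1}\psi v$ has a minimal carrier $H$. Put
$$\sigma(x)=x\otimes\psi'(x),\qquad w'_g=v^{-1}w_gv,\qquad N=H\cap\Pi,\qquad P=\Pi'\times\Pi.$$
Let $q:P\to G$ be the map $(g,p)\mapsto\bar p$. We show first that $q(H)=1$ and then that $N=1$. In each case we assume the contrary and solve (\ref{eq:inner}) for a non-zero $\chi$. By linear compactness, it is enough to solve it in $k[P/U]$ for each open normal subgroup $U$ of $P$.

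\medbreak\noindent
\emph{Step 1: $q(H)=1$.} Suppose not, and choose a non-zero $\chi_0:q(H)\to\F_\ell$. Using a continuous section of $G\to q(H)\backslash G$, extend $\chi_0$ to a locally constant function on $G$ with $\chi_0(h\gamma)=\chi_0(h)+\chi_0(\gamma)$ for $h\in q(H)$ and $\gamma\in G$. Let $B=k[[G]]$ and $B_0=k[[q(H)]]$, and let $\lambda:B\to k$ be integration of $\chi_0$. This $\lambda$ is as in Remark \ref{rem:derivative}.

Fix $U$, and let $R=k[P/U]$, with radical $J$. Let $\rho:k[[P]]\to R\otimes B$ be induced by $n\mapsto nU\otimes q(n)$, and put $r(x)=\rho(\sigma(x))$. Since $\psi'(x)$ has image $1$ in $k[[G]]$, we have $r(x)\in1+J\otimes B_0$. By Remark \ref{rem:finite}, $\rho(g\otimes w'_g)$ commutes with all $r(x)$ when $g$ lies in a certain open subgroup of $\Pi'$. Modulo $J\otimes B$, the element $\rho(g\otimes w'_g)$ is congruent to $1\otimes\bar v^{-1}\bar g\bar v$. So for these $g$, conjugation by $\bar v^{-1}\bar g\bar v$ is an automorphism $\alpha$ of $B$ that satisfies the conjugacy condition of Lemma \ref{lem:constant}. By (ii) and Lemma \ref{lem:measure}(b), the centralizer in $k[[G]]$ of an open subgroup of $G$ is $k$. Hence the common fixed ring of these $\alpha$ is $k$.

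The element $(1\otimes\lambda)(r(x))$ is the image in $R$ of $\partial_\chi\sigma(x)$, where $\chi=\chi_0\circ q$. So Lemma \ref{lem:constant} and Remark \ref{rem:derivative} give a solution of (\ref{eq:inner}) in $R$. This contradicts the minimality of $H$. Therefore $H\subseteq\Gamma\times\Delta$.

\medbreak\noindent
\emph{Step 2: symmetries of $H$.} Let $\mathcal G$ be the set of $n=(g,p)\in P$ that normalize $H$ and for which there is $y\in k[[N]]^\times$ with
\begin{equation}
\label{eq:calG}
n\,\sigma(x)\,n^{-1}=y^{-1}\sigma(gxg^{-1})\,y\quad\mbox{for all $x\in\Gamma$.}
\end{equation}
This is a subgroup of $P$. We claim that $q(\mathcal G)$ is dense in $G$. If not, some non-zero $\eta:G\to\Z/\ell$ vanishes on it. Choose $g\in\Pi'$ with $\eta(\bar g)\ne0$, and let $D=\{p\in\Pi:\eta(\bar p)=\eta(\bar g)\}$. The images of $w'_g$ and $\bar g$ in the commutative algebra $k[\Z/\ell]$ agree, so $w'_g(D)=1$. Since $\psi'(\Gamma)\subseteq k[[\Delta]]$, the restriction of $w'_g$ to $D$ still satisfies (\ref{eq:symmetry}) for $\psi'$. Proposition \ref{prop:normalize} now gives $(g,p)\in\mathcal G$ with $p\in D$, which is a contradiction.

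\medbreak\noindent
\emph{Step 3: $N=1$.} Suppose not, and let $c$ be maximal with $N\subseteq\Delta(c)$. Put
$$N'=N\cap\Delta(c+1),\qquad E=H/N',\qquad A=N/N'.$$
Then $A$ is a non-zero subgroup of $\Delta(c)/\Delta(c+1)$. By Step 1 it is central in $E$, and $E/A=\Gamma$. Let $\pi:H\to E$ be the quotient map, and let $\rho:k[[H]]\to k[[H\times E]]$ now be the map induced by $h\mapsto(h,\pi(h))$. Define
$$\theta(x)=\pi(\sigma(x)),\qquad r(x)=\rho(\sigma(x))\,(1\otimes\theta(x))^{-1}.$$
Since $\sigma(x)$ is supported on $H_x$, the element $r(x)$ lies in $k[[H\times A]]$. Since $A$ is central, $1\otimes\theta(x)$ commutes with $k[[H\times A]]$, so $r$ is a homomorphism. The image of $r(x)$ in $k[[H]]$ is $\sigma(x)$, and its image in $k[[A]]$ is $1$.

Let $B=k[[A]]$, choose a non-zero $\chi_0:A\to\F_\ell$, and let $\lambda:B\to k$ be integration of $\chi_0$. For $h\in H_x$ put
$$\chi(h)=\lambda\bigl(\pi(h)\,\theta(x)^{-1}\bigr).$$
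The map $h\mapsto\pi(h)\theta(x)^{-1}$ is a homomorphism to the measures of mass one on $A$, again because $A$ is central. So $\chi:H\to k$ is a homomorphism. It is non-zero, as it equals $\chi_0\circ\pi$ on $N$. By construction,
\begin{equation}
\label{eq:step3}
(1\otimes\lambda)(r(x))=\partial_\chi\sigma(x).
\end{equation}

Let $n=(g,p)\in\mathcal G$, with $y$ as in (\ref{eq:calG}). Conjugation by $n$ preserves $N$ and $N'$, so it acts on $H\times E$, compatibly with $\rho$. It sends $\theta(x)$ to $\theta(gxg^{-1})$, because $\pi(y)\in k[[A]]$ is central. It therefore sends $r(x)$ to
\begin{equation}
\label{eq:twist}
t\,r(gxg^{-1})\,t^{-1},\qquad\mbox{where }t=\rho(y)^{-1}(1\otimes\pi(y))\in k[[H\times A]].
\end{equation}
The image of $t$ in $k[[A]]$ is $1$.

Now fix $U$, let $R=k[H/(H\cap U)]$, with radical $J$, and let $r_U:\Gamma\to1+J\otimes B$ be the reduction of $r$. By Remark \ref{rem:finite} there is an open subgroup $U'\subseteq U$ with $r_U(gxg^{-1})=r_U(x)$ for all $x$ and all $(g,p)\in U'$. An element $n\in\mathcal G\cap U'$ acts on $R\otimes B$ as $1\otimes\alpha$, where $\alpha$ is induced by the action of $q(n)$ on $\Delta(c)/\Delta(c+1)$. By (\ref{eq:twist}), this $\alpha$ satisfies the conjugacy condition of Lemma \ref{lem:constant} for the finite set $r_U(\Gamma)$. Since $\mathcal G\cap U'$ has finite index in $\mathcal G$, Step 2 shows that the closure of $q(\mathcal G\cap U')$ is open in $G$. By (i) and Lemma \ref{lem:measure}(b), the common fixed ring of these $\alpha$ in $k[[A]]$ is $k$.

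So Lemma \ref{lem:constant}, Remark \ref{rem:derivative} and (\ref{eq:step3}) give a solution of (\ref{eq:inner}) in $R$. This contradicts minimality. Therefore $N=1$, and $\psi'$ is a group homomorphism $f:\Gamma\to\Delta$.

\medbreak\noindent
\emph{Step 4: normalization of $v$.} Let $Z$ be the centralizer of $f(\Gamma)$ in $\Pi$, and let $K$ be its image in $G$. By Lemma \ref{lem:transporter}, the unit $w'_g$ is supported on $T_g$. So $T_g$ is a coset $p_gZ$, and $p_g$ normalizes $f(\Gamma)$ and $Z$. Thus $\bar w'_g=\bar v^{-1}\bar g\bar v$ is supported on $\bar p_gK$, which lies in the normalizer of $K$. The elements $\bar v^{-1}\bar g\bar v$ span a dense subspace of $k[[G]]$, so $K$ is normal in $G$.

Apply Lemma \ref{lem:component} to the equations $\bar g\,\bar v=\bar v\,\bar w'_g$, for $g\in\Pi'$. It gives a solution $u$ of mass one supported on a coset $\bar pK$, with $p\in\Pi$. The element $\bar vu^{-1}$ is central in $k[[G]]$, so it is a scalar by (ii) and Lemma \ref{lem:measure}(b). Hence $\bar v$ is supported on $\bar pK$, and it lifts to a unit $v_0\in k[[pZ]]$. Replacing $v$ by $vv_0^{-1}$ replaces $f$ by the group homomorphism $pfp^{-1}$, and we then have $\bar v=1$.

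Finally, the conditions $\psi(x)v=vf(x)$ and $\bar v=1$ are linear equations in $v$ defined over $\F_\ell$. Composing the measure $v$ with an $\F_\ell$-linear retraction $k\to\F_\ell$ gives a solution in $1+I$. For this solution, $v^{-1}w_gv$ is supported on $T_g$ by Lemma \ref{lem:transporter}, and its image in $\F_\ell[[G]]$ is $\bar g$.
\end{proof}

\section{Massey products and hyperbolic curves}
\label{s:curves}

In this section $F$ is a finitely generated extension of $\Q$. Then $\Delta_X$ is finitely generated for every variety $X$. Recall that a curve $Y$ of genus $g$ with $n$ geometric punctures is hyperbolic if $2g-2+n>0$. In this case $\Delta_Y$ has trivial center. By uniqueness of roots, every open subgroup of $\Delta_Y$ then has trivial centralizer in $\Delta_Y$. We use the following case of \cite[Theorem A]{Mo}.

\begin{theorem}[Mochizuki]
\label{thm:Mochizuki}
Let $X$ be a variety and $Y$ a hyperbolic curve over $F$. The dominant $F$-morphisms $X\to Y$ correspond bijectively to the open homomorphisms $\widetilde\Pi_X\to\widetilde\Pi_Y$ over $G_F$, taken up to conjugation by $\Delta_Y$.
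\end{theorem}

\begin{proof}[Proof of Theorem $\ref{thm:hom}$]
Let $\Gamma$ be the kernel of $\Pi_X\to G$. It is a quotient of $\Delta_X$, so it is finitely generated. By Lemmas \ref{lem:exact} and \ref{lem:orbits}, Hypothesis \ref{hyp:main} holds with $\Pi'=\Pi_X$, $\Pi=\Pi_Y$ and $\Delta=\Delta_Y$. Since $\widetilde\Pi_Y=\Pi_Y\times_GG_F$, homomorphisms $\widetilde\Pi_X\to\widetilde\Pi_Y$ over $G_F$ are the same as homomorphisms $\Pi_X\to\Pi_Y$ over $G$. Either one is open exactly when the image of $\Gamma$ is open in $\Delta$. By Theorem \ref{thm:Mochizuki}, it remains to compare open homomorphisms $\Pi_X\to\Pi_Y$ over $G$ with dominant algebra homomorphisms.

Let $\psi:M(X)\to M(Y)$ be a homomorphism over $M(F)$. Theorem \ref{thm:rigid} applies with $w_g=\psi(g)$. So after conjugation by an element of $1+I_Y$, which does not affect dominance, $\psi$ restricts to a group homomorphism $f:\Gamma\to\Delta$. The quotient of $M(Y)$ by the closed left ideal generated by $\psi(I_X)$ is then
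\begin{equation}
\label{eq:quotient}
\F_\ell[[\Pi_Y/f(\Gamma)]].
\end{equation}
If a power of $I_Y$ kills this module, then a power of the augmentation ideal of $\F_\ell[[\Delta]]$ kills $\F_\ell[[\Delta/f(\Gamma)]]$. As $\Delta$ is finitely generated, $f(\Gamma)$ is then open in $\Delta$. Conversely, an open $f(\Gamma)$ contains an open characteristic subgroup $\Delta_0$ of $\Delta$, and the image of $I_Y$ in $\F_\ell[[\Pi_Y/\Delta_0]]$ is nilpotent. So $\psi$ is dominant if and only if $f(\Gamma)$ is open in $\Delta$. In particular, the map in Theorem \ref{thm:hom} is well defined.

Suppose $\psi$ is dominant. The centralizer of $f(\Gamma)$ in $\Delta$ is trivial, so $T_g$ injects into $G$. The measure $\psi(g)$ is supported on $T_g$ and has image $\bar g$, so it is an element of $\Pi_Y$. Thus $\psi$ comes from an open homomorphism $\Pi_X\to\Pi_Y$ over $G$. This proves surjectivity.

Suppose two open homomorphisms $\Pi_X\to\Pi_Y$ over $G$ are conjugate by $u\in1+I_Y$. By Lemma \ref{lem:transporter}, $u$ is supported on a set that injects into $G$. Since $\bar u=1$, we get $u\in\Delta$. This proves injectivity.

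The last assertion follows from Proposition \ref{prop:dga}, because a surjective $\psi$ has $\psi(I_X)=I_Y$ and conjugation acts trivially on $\HH^1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:isom}$]
The Weil pairing shows that $\mu_\ell\subseteq F$, so Theorem \ref{thm:hom} applies with either curve as the target. By Proposition \ref{prop:dga}, an equivalence gives an isomorphism $M(X)\to M(Y)$ over $M(F)$. This isomorphism and its inverse are dominant, so they come from morphisms $X\to Y$ and $Y\to X$. By the injectivity in Theorem \ref{thm:hom}, both composites are the identity. The converse is clear.
\end{proof}

Without an assumption on $\ell$-torsion, $\HH^1(Y,\Z/\ell)$ can consist only of classes that come from $F$. One can remove the assumption by using the Massey products of $\bar Y$ together with their Galois action. Put $M(\bar X)=\F_\ell[[\Delta_X]]$. We call $\psi:M(\bar X)\to M(\bar Y)$ \emph{equivariant} if the maps $x\mapsto\psi(gxg^{-1})$ and $x\mapsto p\psi(x)p^{-1}$ are conjugate by a unit of $M(\bar Y)$ whenever $g\in\widetilde\Pi_X$ and $p\in\widetilde\Pi_Y$ have the same image in $G_F$. We call $\psi$ \emph{finite} if it makes $M(\bar Y)$ a finitely generated left $M(\bar X)$-module.

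\begin{theorem}
\label{thm:equivariant}
Let $\ell$ be any prime, let $X$ be any variety over $F$, and let $Y$ be any hyperbolic curve over $F$. The dominant $F$-morphisms $X\to Y$ correspond bijectively to the conjugacy classes of finite equivariant homomorphisms $M(\bar X)\to M(\bar Y)$.
\end{theorem}

\begin{proof}
Let $\psi$ be equivariant. Over a suitable finite extension of $F(\mu_\ell)$, Lemma \ref{lem:exact} applies to both $X$ and $Y$. Then Hypothesis \ref{hyp:main} holds with $\Gamma=\Delta_X$ and $\Delta=\Delta_Y$, and equivariance supplies the elements $w_g$. Theorem \ref{thm:rigid} gives $f:\Delta_X\to\Delta_Y$ and $v$ with $\bar v=1$ and $\psi(x)v=vf(x)$. The restriction of $v$ to the preimage of an open subgroup of $G$ is again a solution of mass one. By compactness we may take $v\in M(\bar Y)$. So we may assume $\psi=f$, and then $\psi$ is finite exactly when $f$ is open.

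We return to the field $F$. By Lemma \ref{lem:measure}(a), two homomorphisms $\Delta_X\to\Delta_Y$ that are conjugate by a unit of $M(\bar Y)$ are conjugate in $\Delta_Y$. So $f$ is unique up to conjugation in $\Delta_Y$. For the same reason, for each $g\in\widetilde\Pi_X$ there is $p\in\widetilde\Pi_Y$ with the same image in $G_F$ such that $pf(x)p^{-1}=f(gxg^{-1})$ for all $x$. If $f$ is open then $p$ is unique. The map $g\mapsto p$ has closed graph, and it is the unique extension of $f$ to a homomorphism over $G_F$. Now apply Theorem \ref{thm:Mochizuki}.
\end{proof}

\section{Abelian varieties and products of bounded length}
\label{s:abelian}

\begin{proof}[Proof of Theorem $\ref{thm:abelian}$]
An isogeny of degree prime to $\ell$ induces an isomorphism on the $\Z/\ell$-cohomology of the geometric fundamental groups. By the Hochschild--Serre spectral sequence, it induces an equivalence $C^\bullet(Y)\to C^\bullet(X)$.

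Conversely, an equivalence gives an isomorphism $\psi:M(X)\to M(Y)$ over $M(F)$. By Lemmas \ref{lem:exact} and \ref{lem:orbits}, Hypothesis \ref{hyp:main} holds with $\Gamma$ and $\Delta$ the Tate modules $T_\ell X$ and $T_\ell Y$. By Theorem \ref{thm:rigid} we may assume that $\psi$ restricts to a group homomorphism $f:T_\ell X\to T_\ell Y$. It is $G_F$-equivariant, since $T_g$ contains an element over $\bar g$. It is injective because $\psi$ is. It is surjective because $\psi(I_X)=I_Y$, so that the module (\ref{eq:quotient}) equals $\F_\ell[[G]]$.

By the theorem of Faltings \cite{Fa} in characteristic $0$, and of Zarhin and Mori in positive characteristic (see \cite{Za}),
$$\Hom_F(X,Y)\otimes\Z_\ell=\Hom_{G_F}(T_\ell X,T_\ell Y).$$
Choose $h\in\Hom_F(X,Y)$ congruent to $f$ modulo $\ell$. Then $h$ induces an isomorphism on Tate modules, so it is an isogeny of degree prime to $\ell$.
\end{proof}

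We end by showing that no bound on the length of the products works for all ground fields. Let $M_n(X)$ be the quotient of $M(X)$ by the closure of the $(n+1)$-st power of its radical. By Remark \ref{rem:Dwyer}, it determines the defining systems of length at most $n$, and which of them have value zero.

\begin{proposition}
\label{prop:bounded}
Let $X$ and $Y$ be smooth projective curves of the same positive genus over a field $F$ of characteristic $0$, and let $n\ge1$. After a finite extension of $F$, the algebras $M_n(X)$ and $M_n(Y)$ are isomorphic over $M_n(F)$.
\end{proposition}

\begin{proof}
The groups $\Delta_X$ and $\Delta_Y$ are isomorphic, so their images in $M_n(\bar X)$ and $M_n(\bar Y)$ are isomorphic to the same finite group $Q$. Enlarge $F$ so that both curves have rational base points and $G_F$ acts trivially on both images. Then $\Pi_X$ and $\Pi_Y$ both have the quotient $Q\times G$, and their maps to $M_n(X)$ and $M_n(Y)$ factor through it. So both algebras are the corresponding truncation of $\F_\ell[[Q\times G]]$.
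\end{proof}

\begin{remark}
Some assumption on $F$ is necessary, since $M(X)$ depends only on the genus when $X$ is a projective curve over a separably closed field. Our proof does not cover finite fields, where condition (ii) of Hypothesis \ref{hyp:main} fails. It also uses the defining systems and their compatibilities in an essential way. We do not claim that a curve is determined by the bare list of those products $\langle\chi_1,\ldots,\chi_t\rangle$ that contain zero.
\end{remark}

\end{document}
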